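\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{algo}{Algorithm}
\newtheorem{proc}[algo]{Procedure}

\newcommand{\FDR}{\operatorname{FDR}}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\Ho}{\mathcal{H}_0}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\hS}{\hat S}
\newcommand{\eps}{\varepsilon}

\title{False Discovery Rate Control\\ with Fewer Resamples than Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional randomization test (CRT) can select variables with any learning algorithm, but it refits that algorithm many times for each of the $p$ variables. We show that about $p/s$ fits \emph{in total} are enough, where $s$ is the number of discoveries. Our procedure, the audited CRT, controls the false discovery rate (FDR) in finite samples for every learner, every known covariate distribution and every response. Under a stability condition, it uses $O((p/s)\log\log(p/s))$ fits and returns every discovery that the pooled CRT would make with unlimited resampling at a slightly lower level. When $s$ is proportional to $p$, the number of fits is bounded. In this regime we verify the condition for the elastic net, and for any learner whose observed and resampled scores obey a law of large numbers. We also prove that, in the worst case, every valid procedure needs order $p/s$ fits, even if it may run the learner on arbitrary datasets. The two bounds match when the order of magnitude of $s$ is known.
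\end{abstract}

\section{Introduction}
Reporting on their experiments with the conditional randomization test, Cand\`es et al.\ \cite[arXiv version, Appendix D]{CFJL} write:
\begin{quote}
In order to make the conditional randomization computation feasible for Figure 4, we had to apply a number of speed-ups/shortcuts. With these, the serial computation time for the figure was reduced to roughly three years.
\end{quote}
The test lets a scientist measure the importance of a variable with any algorithm, at the price of rerunning it again and again. We ask how many runs are needed to produce a list of discoveries with an exact FDR guarantee. One might expect at least one run per variable, or at least one per discovery. In fact, almost none of the variables need to be resampled when there are many discoveries.

The data $D=(\bX,\bY)$ consist of $n$ independent copies of $(X,Y)\in\mathbb{R}^p\times\mathbb{R}$. The set of nulls $\Ho$ contains those $j$ for which $X_j$ and $Y$ are independent given the other covariates $X_{-j}$. For a selected set $\hS$,
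\[
\FDP(\hS)=\frac{|\hS\cap\Ho|}{|\hS|\vee1},\qquad \FDR=\E[\FDP(\hS)].
\]
We work in the model-X framework \cite{CFJL}: we can sample $X_j$ given $X_{-j}$, and the law of $Y$ given $X$ is unrestricted. For a dataset $d$, write $d^{(j)}$ for the random dataset obtained by redrawing its $j$th column from this conditional law. The CRT rests on the identity
\begin{equation}\label{eq:swap}
(D,D^{(j)})\stackrel{d}{=}(D^{(j)},D),\qquad j\in\Ho.
\end{equation}
A \emph{learner} is a measurable map from a dataset $d$ to real importance scores $T_1(d),\dots,T_p(d)$, such as the absolute lasso coefficients. One evaluation of this map is a \emph{fit}. The seed of a randomized learner is drawn once and held fixed.

\subsection{The CRT with unlimited resampling}
For a threshold $t$, define
\[
R_d(t)=\#\{j:T_j(d)\ge t\},\qquad V_d(t)=\sum_{j=1}^p\PP\big[T_j(d^{(j)})\ge t\big],
\]
where the probability is over the resampling only. By \eqref{eq:swap}, $\E[V_D(t)]$ bounds the expected number of nulls with score at least $t$. Up to a correction for the proportion of nulls, $V_D$ is the estimate of false discoveries studied by Luo, Fithian and Lei \cite{LFL}.

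Let $S_a(d)$ be the largest set $\{j:T_j(d)\ge t\}$ for which $V_d(t)\le aR_d(t)$, or the empty set if there is none. Its size is
\[
r_a(d)=\max\{r:V_d(T_{(r)})\le ar\},
\]
where $T_{(1)}\ge\dots\ge T_{(p)}$ are the sorted scores and $\max\emptyset=0$. We call $S_a(D)$ the \emph{ideal CRT} at level $a$. It is the Benjamini--Hochberg procedure (BHq) \cite{BH} applied to the pooled $p$-values $V_D(T_j(D))/p$. If the scores are standardized to have a common resampling distribution, these are the usual CRT $p$-values with infinitely many randomizations. The ideal CRT is our benchmark for power.

\subsection{Earlier ways of reducing the cost}
To make $s$ discoveries at level $q$, BHq needs $p$-values as small as $qs/p$. Even if screening leaves only $s$ variables to test, the CRT therefore takes about $p/q$ fits. Li and Cand\`es \cite{LC} avoid small $p$-values by combining the CRT with Selective SeqStep+ \cite{BC}. Their sequential CRT draws nine resamples per variable and, in its one-shot form, runs $p$ fits. Their FDR bounds exceed the nominal level under dependence and do not cover the symmetric statistic version that they recommend.

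Other methods restrict the statistic. The holdout randomization test \cite{HRT} splits the sample. The distilled CRT \cite{dCRT} needs one fit per tested variable, or per active variable for the lasso. Update formulas are available for ridge regression \cite{GRA} and, approximately, for the lasso \cite{Liu}. These devices do not in themselves account for dependence between the tests. Conditional calibration \cite{FL,LR} does, but in general it reruns a whole selection procedure on many resamples for each candidate. Knockoffs \cite{CFJL} give exact control with one fit on $2p$ columns. They require a joint construction and can be less powerful than the CRT \cite{WJ}.

The closest precedent for our rate comes from a simpler problem. For independent statistics with a common null law that can be sampled, Mary and Roquain \cite{MR} show that order $p/s$ null draws suffice to imitate BHq. Barber and Samworth \cite{BS} analyze pooled $p$-values when the null laws differ but the datasets are independent. In variable selection all the scores come from the same fit, and the pooled null law itself depends on the data.

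\subsection{Challenges and our contribution}
The first challenge is that this dependence can destroy error control.

\begin{exam}\label{ex:fail}
Take $n=1$ and $Y$ independent of $X$, so that every variable is null. Split the covariates into two independent blocks of size $k=p/2$. Each block is zero with probability $k^{-1/2}$, and otherwise has a single one in a uniformly chosen position. Let $T_j=X_j$. With probability tending to one, both blocks have an active variable. Resampling an active variable returns one with probability at most $k^{-1/2}$, and resampling any other variable returns zero. Thus $R_D(1)=2$ and $V_D(1)\to0$, so the FDR of the ideal CRT tends to one.

The symmetric sequential CRT fails too, with the choices made in \cite{LC}: nine resamples, $c=q=0.1$, and ordering by the largest of the ten scores. With probability tending to one, the two active variables come first and have $p$-value $0.1$. Both are then selected, because $(1+0)/2\le0.9$.
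\end{exam}

In Section \ref{sec:method} we repair pooling by comparing $T_j(D)$ with the pooled null law computed from $D^{(j)}$ in place of $D$. This comparison is valid for any learner.

The second challenge is that the repair seems to need a separate calibration for each discovery. We show that it is enough to check a fixed number of proposed discoveries, chosen at random. Theorem \ref{thm:fdr} gives exact FDR control for the resulting procedure. In Section \ref{sec:power} we prove that on stable data it retains the discoveries of the ideal CRT with about $p/s$ fits (Theorem \ref{thm:power}), and we give two general settings in which stability holds.

The third challenge is to decide whether one could do better, for instance by resampling many columns in each fit. In Section \ref{sec:lower} we construct a covariate distribution for which no such strategy works (Theorem \ref{thm:lower}).

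\section{The audited CRT}\label{sec:method}
Fix the FDR level $q\in(0,1)$ and a slack $\eps\in(0,q/5)$, and write $q_i=q-i\eps$. There are two further parameters: a Monte Carlo precision $h\ge1$, and an integer $\bar r\in[1,p]$ at which the search for the number of discoveries begins. The default is $\bar r=p$.

\subsection{Proposing discoveries}
A \emph{decoy from $d$} is the score $W=T_J(d^{(J)})$, where $J$ is uniform on $\{1,\dots,p\}$. It costs one resampled column and one fit, and $\PP[W\ge t]=V_d(t)/p$. Algorithm \ref{alg:propose} uses decoys to approximate $S_a(d)$. It tries long lists first, since they need fewer decoys.

\begin{algo}[Proposal]\label{alg:propose}
Input: a dataset $d$ and a level $a$. Compute and sort the scores of $d$. For $\ell=1,2,\dots$, as long as $\bar r2^{1-\ell}\ge1$:
\begin{enumerate}
\item Put $u_\ell=\bar r2^{1-\ell}/p$ and draw $N_\ell=\lceil h\log(\ell+1)/u_\ell\rceil$ fresh decoys from $d$. Let $\hat V(t)$ be $p$ times the fraction of them that are at least $t$.
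\item Accept an integer $r\in(pu_\ell/2,pu_\ell]$ if $\hat V(T_{(r)})\le ar$. If any is accepted, take the largest, return $\{j:T_j(d)\ge T_{(r)}\}$ and stop.
\end{enumerate}
If no integer is ever accepted, return the empty set.
\end{algo}

\subsection{Auditing under arbitrary dependence}
\begin{proc}[The audited CRT]\label{alg:audit}
Input: the data $D$.
\begin{enumerate}
\item Draw $a$ uniformly from $[q_4,q_3]$. Run Algorithm \ref{alg:propose} on $(D,a)$ to obtain $\hS$. If $\hS$ is empty, return it.
\item Draw $m=\lceil1/(e\eps)\rceil$ indices independently and uniformly from $\hS$. Check each index $j$ drawn, using fresh randomness, as follows.
\begin{enumerate}
\item Draw $D'=D^{(j)}$ and run Algorithm \ref{alg:propose} on $(D',a)$. Let $\hat r_j$ be the size of the output. If $\hat r_j=0$, then $j$ fails.
\item Otherwise draw $N=\lceil hp/\hat r_j\rceil$ new decoys $W_1,\dots,W_N$ from $D'$, and put
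\[
P_j=\frac{1+\#\{b:W_b\ge T_j(D)\}}{N+1}.
\]
The index $j$ passes if $pP_j\le q_2\hat r_j\le q_1|\hS|$.
\end{enumerate}
\item Return $\hS$ if every checked index passes, and the empty set otherwise.
\end{enumerate}
\end{proc}

\begin{theo}[Exact FDR control]\label{thm:fdr}
For all $n$, $p$, $h$ and $\bar r$, every learner, every covariate distribution and every law of $Y$ given $X$, Procedure \ref{alg:audit} has $\FDR\le q$.
\end{theo}

\begin{proof}
Condition on $a$. Imagine that the check has been run for all $p$ variables, although the procedure looks at no more than $m$ of the results. Define
\[
E_j=\frac{p}{q_2\hat r_j}\,\one\{P_j\le q_2\hat r_j/p\},
\]
with $E_j=0$ if $\hat r_j=0$. Let $g(d,w)$ be the mean of $E_j$ over the decoys when $D'=d$ and $T_j(D)=w$. This function does not depend on $j$.

Suppose that $w$ is replaced by an independent decoy $W$ from $d$. Given $\hat r_j$, the variables $W,W_1,\dots,W_N$ are i.i.d., so $P_j$ is a valid $p$-value. Hence $\E[g(d,W)]\le1$ for every $d$. By \eqref{eq:swap},
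\begin{align}
\sum_{j\in\Ho}\E[E_j]
&=\sum_{j\in\Ho}\E\big[g(D^{(j)},T_j(D))\big]
=\sum_{j\in\Ho}\E\big[g(D,T_j(D^{(j)}))\big]\notag\\
&\le\sum_{j=1}^p\E\big[g(D,T_j(D^{(j)}))\big]=p\,\E[g(D,W)]\le p,\label{eq:compound}
\end{align}
where now $W$ is a decoy from $D$.

Let $f$ be the fraction of the members of $\hS$ that fail the check, with $f=0$ if $\hS$ is empty. Every member that passes has $1/|\hS|\le q_1E_j/p$. Therefore
\[
\FDP(\hS)\le\frac{q_1}{p}\sum_{j\in\Ho}E_j+f.
\]
Given $\hS$ and all the checks, $\hS$ is returned with probability $(1-f)^m$. Since $f(1-f)^m\le fe^{-mf}\le1/(em)$, we obtain $\FDR\le q_1+1/(em)\le q$.
\end{proof}

Inequality \eqref{eq:compound} says that the $E_j$ are compound e-values \cite{IWR}, and the bound for the members that pass is the self-consistency argument behind e-BH \cite{WR}. Calibrating variable $j$ on data from which $\bX_j$ has been removed is the idea of Fithian and Lei \cite{FL}. Verifying an output at a few random places is known in computer science as spot-checking \cite{EKKRV}. Active multiple testing \cite{XWWRR} also evaluates exact statistics at random, but it does so for nearly every promising hypothesis. Here the number of checks does not depend on the length of the list.

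\section{Power and computation}\label{sec:power}
\subsection{Under stability}
By Example \ref{ex:fail}, no valid procedure can reproduce the ideal CRT on every problem. We ask that resampling a typical discovery should have little effect on the two aggregate curves $R$ and $V$. Individual scores may change arbitrarily.

\begin{defi}\label{def:stable}
Let $s=r_{q_5}(d)$. The dataset $d$ is \emph{$(M,\eta)$-stable} if $s\ge1$, $r_q(d)\le Ms$, and the following holds. For $J$ uniform on $S_q(d)$ and $d'=d^{(J)}$, with probability at least $1-\eta$,
\begin{equation}\label{eq:close}
|R_{d'}(t)-R_d(t)|+|V_{d'}(t)-V_d(t)|\le\eta\,\{s+R_d(t)+V_d(t)\}\quad\text{for all }t.
\end{equation}
\end{defi}

\begin{theo}[Power and cost]\label{thm:power}
Fix $M\ge1$ and $\delta\in(0,1)$, and put $\eta=\delta\eps^2/(3000M)$. There is an $h_0$, depending only on $\eps$, $M$ and $\delta$, with the following property. Let $h\ge h_0$, let $D$ be any $(M,\eta)$-stable dataset, and put $s=r_{q-5\eps}(D)$. Suppose that $\bar r=p$, or more generally that $\bar r\ge\min\{p,2r_q(D)\}$. Then, with probability at least $1-\delta$ given $D$, the audited CRT returns a set containing $S_{q-5\eps}(D)$ and uses at most
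\[
C\,mh\,\frac ps\,\log\log\frac{16\bar r}{s}
\]
fits and resampled columns, where $C$ is an absolute constant.
\end{theo}

The proof is in Appendix \ref{app:power}. With $\bar r=p$ the procedure needs no knowledge of $s$. If $s$ is known within a constant factor, one can take $\bar r=O(s)$, and the cost is $O(p/s)$. The random choice of $a$ spares us any continuity assumption on $a\mapsto r_a(D)$. Random thresholds serve a similar purpose in reproducible algorithms \cite{ILPS}.

\subsection{Arbitrary learners}
Stability can come from the data distribution, with no smoothness of the learner. Define
\[
I=\sum_{j=1}^pI_j,\qquad I_j=\operatorname{KL}\big(\text{law of }D^{(j)}\,\big\|\,\text{law of }D\big).
\]
Nulls contribute zero. Suppose that $\E[X_j^2]\le1$ and $Y=X^\top\beta+\mathcal N(0,\sigma^2)$. Conditioning on both the old and the new design gives
\[
I_j\le\frac{\beta_j^2\,\E\|\bX_j-\bX_j'\|^2}{2\sigma^2}\le\frac{n\beta_j^2}{\sigma^2},
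\]
where $\bX_j'$ is the new column. The same bound holds in the logistic model with $\sigma^2=4$. Thus $I=O(p)$ for any covariate distribution when $n=O(p)$ and $\|\beta\|_2/\sigma$ is bounded. This is the scaling used in power analyses of the CRT \cite{WJ}.

\begin{prop}[A law of large numbers suffices]\label{prop:lln}
Consider a sequence of problems with $p\to\infty$ and arbitrary learners. Suppose that there are nonrandom functions $\bar R_p,\bar V_p\ge0$, numbers $s_p\ge1$, and positive numbers $\eta_p,\delta_p\to0$ such that, with probability at least $1-\delta_p$, we have $s_p\le r_{q_5}(D)\le r_q(D)\le Ms_p$ and
\[
|R_D(t)-\bar R_p(t)|+|V_D(t)-\bar V_p(t)|\le\eta_p\{s_p+\bar R_p(t)+\bar V_p(t)\}\quad\text{for all }t.
\]
If $I+p\sqrt{\delta_p}=o(s_p\log(1/\delta_p))$, then for every $\eta>0$ the data are $(M,\eta)$-stable with probability tending to one.
\end{prop}

When $s_p$ is proportional to $p$ and $I=O(p)$, the last condition is automatic. It is then enough that $R_D/p$ and $V_D/p$ converge uniformly, in probability, to nonrandom limits. In a sparse problem with $I=O(s_p\log p)$, it is enough that $\delta_p$ decay faster than every power of $p$.

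\subsection{The elastic net}
For a strongly convex learner, no limit is needed. Let $\hat b$ minimize
\[
F(b)=\sum_{i=1}^n\mathcal L\big(Y_i,(\bX b)_i/\sqrt n\big)+\lambda\|b\|_1+\frac\mu2\|b\|_2^2,
\]
where $\lambda\ge0$ and $\mu>0$ are fixed and $\mathcal L(y,\cdot)$ is nonnegative and convex with a $1$-Lipschitz derivative. This covers the squared and logistic losses. To break near-ties, set $T_j=|\hat b_j|+\nu U_j$, where $\nu>0$ is any fixed constant and the seed consists of i.i.d.\ uniform variables $U_j$ on $[0,1]$.

\begin{prop}[A bounded number of fits]\label{prop:enet}
Suppose that $n=O(p)$, $I=O(p)$, $\E[X_j^2]\le1$ and $\E[\mathcal L(Y,0)]=O(1)$. Suppose also that all but $o(p^2)$ pairs of covariates are independent given the remaining covariates. Then for all $c,\eta>0$,
\[
\PP\big[r_{q_5}(D)\ge cp\text{ and }D\text{ is not }(1/c,\eta)\text{-stable}\big]\to0.
\]
\end{prop}

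Combined with Theorem \ref{thm:power}, this says that whenever the ideal CRT at level $q_5$ makes at least $cp$ discoveries, the audited CRT returns all of them, outside an event of probability $\delta+o(1)$. The number of elastic net fits depends only on $\eps$, $c$ and $\delta$. The covariates need not be Gaussian or weakly correlated. For example, they may form any Markov chain.

\section{The limits of faster computation}\label{sec:lower}
Consider now any procedure that receives $D$, knows the covariate distribution exactly, and may fit the learner on datasets of its choice. These datasets may be chosen adaptively and need not arise from resampling. All other computation is free. Call the procedure \emph{valid} if $\FDR\le q$ for every learner and every law of $Y$ given $X$.

\begin{theo}[Lower bound]\label{thm:lower}
Let $q\le1/8$, $n\ge1$, $20\le k\le p$ and $2^{-p}\le q_5$. There is a covariate distribution, depending only on $p$, such that for every valid procedure one can find a learner and a law of $Y$ given $X$ with these properties.
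\begin{enumerate}
\item The set $A$ of nonnulls has $k/2\le|A|\le3k/2$.
\item With probability at least $0.99$, we have $S_{q_5}(D)=S_q(D)=A$ and $D$ is $(1,2/k)$-stable.
\item The probability that the procedure makes at least $1/(4q)$ discoveries while using at most $p/(208\,qk)$ fits is at most $2/3$.
\end{enumerate}
\end{theo}

On this problem the learner is perfect. For large $k$, Theorem \ref{thm:power} with $\bar r=\min\{p,3k\}$ shows that the audited CRT finds every nonnull with probability at least $0.98$, using $O(p/k)$ fits. At a fixed FDR level, the worst-case cost is therefore of exact order $p/k$ when $k$ is known.

The obstacle is that values which can be resampled one at a time cannot be combined. Each $X_j$ will be an infinite binary string, identified with a point of the Cantor set and built from increasing prefixes $X_j^0,X_j^1,\dots$. The prefixes $X_j^0$ are independent and uniform on $\{0,1\}^p$. Given the prefixes at level $\ell$, draw independently for each $i<j$ a pair of square binary matrices, uniformly subject to
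\begin{equation}\label{eq:compat}
G_{ij}^\ell+G_{ji}^\ell=X_i^\ell(X_j^\ell)^\top\pmod2.
\end{equation}
Form $X_j^{\ell+1}$ by appending to $X_j^\ell$ the matrices $G_{ji}^\ell$, $i\ne j$. Values $z_i,z_j$ of two different variables are \emph{$\ell$-compatible} if they satisfy \eqref{eq:compat}. This depends only on $z_i^{\ell+1}$ and $z_j^{\ell+1}$.

\begin{lemm}\label{lem:law}
(a) Given $X_{-j}$, the prefix $X_j^0$ is uniform. (b) If $u_i^\ell\ne v_i^\ell$ and $u_j^\ell\ne v_j^\ell$, then the pairs $(u_i,u_j)$, $(u_i,v_j)$, $(v_i,u_j)$ and $(v_i,v_j)$ are not all $\ell$-compatible.
\end{lemm}

\begin{proof}
For (a), in each pair involving $j$ draw first the matrix held by the other variable, which is uniform. This generates $X_{-j}$ without reference to $X_j^0$. For (b), adding the four equations would give $(u_i^\ell+v_i^\ell)(u_j^\ell+v_j^\ell)^\top=0\pmod2$, although both vectors are nonzero.
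\end{proof}

Appendix \ref{app:lower} uses (b) to build a second learner, which selects many nulls but can be told apart from the perfect one only with probability $O(qk/p)$ per fit.

\section{Discussion}
\paragraph{Comparison with knockoffs.} When the number of discoveries is proportional to $p$, the audited CRT has the finite-sample guarantee of knockoffs and, up to a constant factor, their number of fits. It runs the learner on the original $p$ columns and only needs to sample one covariate given the others. For the covariates of Section \ref{sec:lower}, Lemma \ref{lem:law}(b) forces an exact knockoff copy to differ from $X$ in at most one coordinate.

\paragraph{Failed audits.} After a failed audit, one may check all of $\hS$ and run e-BH at level $q_1$ on the values $E_j\one\{j\in\hS\}$. The resulting set has $\FDP\le(q_1/p)\sum_{j\in\Ho}E_j$, so the proof of Theorem \ref{thm:fdr} still gives $\FDR\le q$.

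\paragraph{Other resampling schemes.} Theorems \ref{thm:fdr} and \ref{thm:power} use nothing about the model except \eqref{eq:swap}. They also hold when $D^{(j)}$ is produced by a Metropolis step, by a permutation that preserves the $j$th null, or by sampling given a sufficient statistic for that null.

\paragraph{What remains open.} Our results concern the order of the cost in $p$ and $s$. The constants we prove are large, and we have not studied practical tuning, although FDR control holds for any $h$. We do not know the best dependence on $q$ and $\eps$, or whether the iterated logarithm is needed when $s$ is unknown. The lower bound uses a special covariate distribution, and others may allow fewer fits. Finally, our benchmark applies one threshold to all the scores. If their null laws differ widely, separate CRT $p$-values can be more powerful, and the scores should be standardized first.

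\begin{thebibliography}{99}\small
\bibitem{CFJL} E. Cand\`es, Y. Fan, L. Janson and J. Lv. Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B}, 2018. arXiv:1610.02351.
\bibitem{LFL} Y. Luo, W. Fithian and L. Lei. Estimating the false discovery rate of variable selection. arXiv:2408.07231.
\bibitem{BH} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 1995.
\bibitem{LC} S. Li and E. J. Cand\`es. Deploying the conditional randomization test in high multiplicity problems. arXiv:2110.02422.
\bibitem{BC} R. F. Barber and E. J. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.}, 2015.
\bibitem{HRT} W. Tansey, V. Veitch, H. Zhang, R. Rabadan and D. M. Blei. The holdout randomization test for feature selection in black box models. \emph{J. Comput. Graph. Statist.}, 2022.
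\bibitem{dCRT} M. Liu, E. Katsevich, L. Janson and A. Ramdas. Fast and powerful conditional randomization testing via distillation. \emph{Biometrika}, 2022.
\bibitem{GRA} C. K. Guan, Z. Ren and D. W. Apley. One-at-a-time knockoffs: controlled false discovery rate with higher power. arXiv:2502.18750.
\bibitem{Liu} J. Liu. Stability of a generalized debiased lasso with applications to resampling-based variable selection. arXiv:2405.03063.
\bibitem{FL} W. Fithian and L. Lei. Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.}, 2022.
\bibitem{LR} J. Lee and Z. Ren. Boosting e-BH via conditional calibration. arXiv:2404.17562.
\bibitem{WJ} W. Wang and L. Janson. A high-dimensional power analysis of the conditional randomization test and knockoffs. \emph{Biometrika}, 2022.
\bibitem{MR} D. Mary and E. Roquain. Semi-supervised multiple testing. \emph{Electron. J. Stat.}, 2022.
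\bibitem{BS} R. F. Barber and R. J. Samworth. False discovery rate control with compound p-values. arXiv:2507.21465.
\bibitem{IWR} N. Ignatiadis, R. Wang and A. Ramdas. Asymptotic and compound e-values: multiple testing and empirical Bayes. arXiv:2409.19812.
\bibitem{WR} R. Wang and A. Ramdas. False discovery rate control with e-values. \emph{J. R. Stat. Soc. B}, 2022.
\bibitem{EKKRV} F. Erg\"un, S. Kannan, S. R. Kumar, R. Rubinfeld and M. Viswanathan. Spot-checkers. \emph{J. Comput. System Sci.}, 2000.
\bibitem{XWWRR} Z. Xu, C. Wang, L. Wasserman, K. Roeder and A. Ramdas. Active multiple testing with proxy p-values and e-values. arXiv:2502.05715.
\bibitem{ILPS} R. Impagliazzo, R. Lei, T. Pitassi and J. Sorrell. Reproducibility in learning. \emph{STOC}, 2022.
\end{thebibliography}

\appendix
\section{Proofs}
\subsection{Proof of Theorem \ref{thm:power}}\label{app:power}
We first control the Monte Carlo error of the proposal, and then the effect of passing from $D$ to a nearby dataset.

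\begin{lemm}\label{lem:mc}
Let $0<\eta<a\le1-\eta$, and suppose that $r^*=r_{a-\eta}(d)$ lies in $[1,\bar r]$. Put
\[
\kappa=\frac{10}{\eta}\sum_{\ell\ge1}(\ell+1)^{-\eta^2h/48}.
\]
With probability at least $1-\kappa$, Algorithm \ref{alg:propose} returns a set between $S_{a-\eta}(d)$ and $S_{a+\eta}(d)$ and uses $O(h(p/r^*)\log\log(16\bar r/r^*))$ fits.
\end{lemm}

\begin{proof}
By the quantile transform, at stage $\ell$ we may write $\hat V(t)=p\hat F_\ell(V_d(t)/p)$, where $\hat F_\ell$ is the empirical distribution function of $N_\ell$ independent uniform variables. For $u\le u_\ell$, Bernstein's inequality gives
\[
\PP\big[|\hat F_\ell(u)-u|>\eta u_\ell/4\big]\le2\exp(-\eta^2N_\ell u_\ell/48).
\]
Apply this at $\lceil4/\eta\rceil\le5/\eta$ equally spaced points of $(0,u_\ell]$ and use monotonicity. With probability at least $1-\kappa$, we get $|\hat F_\ell(u)-u|\le\eta u_\ell/2$ for all $\ell$ and all $u\le u_\ell$.

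An integer $r$ examined at stage $\ell$ has $u_\ell/2<r/p\le u_\ell$. Hence $\hat F_\ell((a-\eta)r/p)<ar/p<\hat F_\ell((a+\eta)r/p)$. So $r$ is accepted if $V_d(T_{(r)})\le(a-\eta)r$, and it is not accepted if $V_d(T_{(r)})>(a+\eta)r$. The algorithm therefore stops at an integer between $r^*$ and $r_{a+\eta}(d)$, which gives the inclusions. Its last stage has $u_\ell\ge r^*/p$ and $\ell\le1+\log_2(\bar r/r^*)$. Since $1/u_\ell$ doubles at each stage, summing the $N_\ell$ gives the cost.
\end{proof}

\begin{lemm}\label{lem:transfer}
Suppose that \eqref{eq:close} holds with $\eta\le1/20$, and let $c\le1$. If $r_c(d)\ge s$, then $r_{c+10\eta}(d')\ge(1-4\eta)r_c(d)$. The same is true with $d$ and $d'$ exchanged and $s$ unchanged.
\end{lemm}

\begin{proof}
By the triangle inequality, \eqref{eq:close} holds in both directions with $\eta/(1-\eta)\le4\eta/3$ in place of $\eta$, and we use only this. Take $t$ with $R_d(t)=r:=r_c(d)$ and $V_d(t)\le cr$. Then $s+R_d(t)+V_d(t)\le3r$. It follows that $R_{d'}(t)\ge(1-4\eta)r$ and
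\[
V_{d'}(t)\le(c+4\eta)r\le(c+10\eta)(1-4\eta)r\le(c+10\eta)R_{d'}(t).\qedhere
\]
\end{proof}

Now fix $D$ as in the theorem, and write $r_\pm=r_{a\pm11\eta}(D)$. Since $11\eta\le\eps$, we have $s\le r_-\le r_+\le r_q(D)$.

\paragraph{The random level.} The function $c\mapsto\log r_c(D)$ is nondecreasing, and it increases by at most $\log M$ on $[q_5,q]$. Thus
\[
\E\Big[\log\frac{r_+}{r_-}\Big]=\frac1\eps\int_{-11\eta}^{11\eta}\log\frac{r_{q_3+x}(D)}{r_{q_4+x}(D)}\,dx\le\frac{22\eta\log M}{\eps}.
\]
By Markov's inequality, $\log(r_+/r_-)\le\eps/32$ outside an event of probability $704\eta\log M/\eps^2\le\delta/4$. Fix such an $a$. Then
\begin{equation}\label{eq:flat}
\frac{r_+}{(1-4\eta)r_-}\le e^{\eps/16}\le1+\frac\eps8.
\end{equation}

\paragraph{The proposal.} By Lemma \ref{lem:mc}, outside an event of probability $\kappa$,
\[
S_{q_5}(D)\subseteq S_{a-\eta}(D)\subseteq\hS\subseteq S_{a+\eta}(D)\subseteq S_q(D).
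\]
Fix such an $\hS$.

\paragraph{One check.} Let $j$ be uniform on $\hS$ and let $D'=D^{(j)}$. Since $|S_q(D)|\le M|\hS|$, the pair $(D,D')$ satisfies \eqref{eq:close} outside an event of probability $M\eta$. Lemma \ref{lem:transfer} then gives
\[
(1-4\eta)r_-\le r_{a-\eta}(D')\le r_{a+\eta}(D')\le\frac{r_+}{1-4\eta},
\]
where the last inequality is trivial if $r_{a+\eta}(D')<s$. In particular $s/2\le r_{a-\eta}(D')\le\bar r$, so Lemma \ref{lem:mc} applies to $D'$. Outside a further event of probability $\kappa$, the number $\hat r_j$ lies between the two middle terms. By \eqref{eq:flat},
\[
\hat r_j\le(1+\eps/8)|\hS|,\qquad r_+\le(1+\eps/8)\hat r_j.
\]
The first inequality gives $q_2\hat r_j\le q_1|\hS|$, which is one of the conditions for passing.

For the other, put $w=T_j(D)$. Since $j\in S_{a+\eta}(D)$, we have $R_D(w)\le r_+$ and $V_D(w)\le(a+\eta)r_+$. By \eqref{eq:close},
\[
V_{D'}(w)\le(a+4\eta)r_+\le(q_3+4\eta)(1+\eps/8)\hat r_j\le(q_2-\eps/2)\hat r_j.
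\]
Let $H=N\hat r_j/p\ge h$. The number of decoys $W_b\ge w$ is binomial, with mean at most $(q_2-\eps/2)H$ and variance at most $H$. If it is at most $q_2H-1$, then $pP_j\le q_2\hat r_j$. For $h\ge4/\eps$, Chebyshev's inequality shows that this fails with probability at most $16/(\eps^2h)$.

\paragraph{Conclusion.} The exceptional events for all $m$ checks have total probability at most
\[
\frac\delta4+\kappa+m\Big(M\eta+\kappa+\frac{16}{\eps^2h}\Big).
\]
We have $mM\eta\le\delta/4$ because $m\le1/\eps$, and $\kappa\to0$ as $h\to\infty$. The total is therefore at most $\delta$ for $h\ge h_0(\eps,M,\delta)$. Outside these events the procedure returns $\hS$. It runs Algorithm \ref{alg:propose} at most $m+1$ times, each time with $r^*\ge s/2$, and draws at most $m\lceil2hp/s\rceil$ other decoys. Each resampled column is followed by a fit, so Lemma \ref{lem:mc} gives the stated cost. \qed

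\subsection{Proof of Proposition \ref{prop:lln}}
For probability measures $P$ and $P'$, the Donsker--Varadhan inequality states that $\E_{P'}[\phi]\le\operatorname{KL}(P'\|P)+\log\E_P[e^\phi]$ for every bounded $\phi$. If $P(B)\le\delta<1$, the choice $\phi=\frac12\log(1/\delta)\one_B$ gives
\begin{equation}\label{eq:dv}
P'(B)\le\frac{2\{\operatorname{KL}(P'\|P)+\sqrt\delta\}}{\log(1/\delta)}.
\end{equation}
Let $\mathcal T$ be the set of datasets that satisfy the inequalities in the proposition. Any $d,d'\in\mathcal T$ satisfy \eqref{eq:close} with $2\eta_p/(1-\eta_p)$ in place of $\eta$. For $J$ uniform on $S_q(D)$, \eqref{eq:dv} gives
\[
\PP\big[D\in\mathcal T,\ D^{(J)}\notin\mathcal T\big]\le\frac1{s_p}\sum_{j=1}^p\PP\big[D^{(j)}\notin\mathcal T\big]\le\frac{2(I+p\sqrt{\delta_p})}{s_p\log(1/\delta_p)}\to0.
\]
By Markov's inequality, with probability tending to one we have both $D\in\mathcal T$ and $\PP[D^{(J)}\notin\mathcal T\mid D]\le\eta$. \qed

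\subsection{Proof of Proposition \ref{prop:enet}}
Let $J$ and $J'$ be independent and uniform on $\{1,\dots,p\}$. When $r_{q_5}(D)\ge cp$, the uniform law on $S_q(D)$ is at most $1/c$ times the law of $J$. By Markov's inequality, it therefore suffices to prove that
\begin{equation}\label{eq:goal}
\sup_t|R_{D^{(J)}}(t)-R_D(t)|+\sup_t|V_{D^{(J)}}(t)-V_D(t)|=o_P(p).
\end{equation}
The divergence of the law of $(J,D^{(J)})$ from that of $(J,D)$ is $I/p=O(1)$. By \eqref{eq:dv}, the first law is contiguous to the second: a quantity that is $o_P(1)$ or $O_P(1)$ at $(J,D)$ remains so at $(J,D^{(J)})$. This also holds for quantities that use further independent randomness.

\paragraph{The coefficients.} Let $\hat b^{-j}$ minimize $F$ subject to $b_j=0$. It does not depend on column $j$. The smooth part of $F$ has curvature at most $\Gamma_j=\|\bX_j\|^2/n+\mu$ in coordinate $j$. If $\hat b_j\ne0$, its $j$th derivative at $\hat b$ is $-\lambda\operatorname{sign}(\hat b_j)$. Setting $\hat b_j$ to zero thus increases $F$ by at most $\Gamma_j\hat b_j^2/2$. By strong convexity,
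\[
\mu\|\hat b^{-j}-\hat b\|^2\le2\{F(\hat b^{-j})-F(\hat b)\}\le\Gamma_j\hat b_j^2.
\]
Since $\mu\|\hat b\|^2\le2F(0)=O_P(p)$, we have $\Gamma_J\hat b_J^2=O_P(1)$ at $D$, and by contiguity at $D^{(J)}$. Hence $\|\hat b(D^{(J)})-\hat b(D)\|=O_P(1)$, and so
\begin{equation}\label{eq:coord}
\hat b_{J'}(D^{(J)})-\hat b_{J'}(D)=o_P(1).
\end{equation}

\paragraph{Averaging over the seed.} Let $\varphi(x)=\PP[x+\nu U_1\ge0]$, which is bounded and $1/\nu$-Lipschitz. For a dataset $d$ independent of the seed, each of $R_d$ and $V_d$ is, given $d$, a sum of $p$ independent monotone functions with values in $[0,1]$. Their means over the seed are the continuous functions
\[
\tilde R_d(t)=\sum_j\varphi(|\hat b_j(d)|-t),\qquad\tilde V_d(t)=\sum_j\E\big[\varphi(|\hat b_j(d^{(j)})|-t)\big].
\]
Apply Chebyshev's inequality at the points where a mean equals $p/K,\dots,(K-1)p/K$, use monotonicity, and let $K$ grow. This shows that $R_d-\tilde R_d$ and $V_d-\tilde V_d$ are $o_P(p)$ uniformly in $t$. It remains to prove \eqref{eq:goal} for $\tilde R$ and $\tilde V$. For $\tilde R$ it follows from \eqref{eq:coord}.

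\paragraph{The resampled scores.} With probability $1-o(1)$, the indices $J$ and $J'$ are distinct and their covariates are independent given the rest. In this case the law used to redraw either column does not depend on the other. Using the same two new columns, we may then realize $(D^{(J)})^{(J')}$ and $(D^{(J')})^{(J)}$ as a single dataset. Consequently,
\[
\frac1p\,\E\sup_t|\tilde V_{D^{(J)}}(t)-\tilde V_D(t)|\le\E\Big[1\wedge\frac{|\hat b_{J'}((D^{(J')})^{(J)})-\hat b_{J'}(D^{(J')})|}{\nu}\Big]+o(1).
\]
The difference on the right is the one in \eqref{eq:coord}, with $(J',D)$ replaced by $(J',D^{(J')})$. It is $o_P(1)$ by contiguity, which proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}
We use the covariates of Section \ref{sec:lower}. Put $\rho=k/p$, $\gamma=4q\le1/2$ and $Q=\lfloor1/(52\gamma\rho)\rfloor=\lfloor p/(208qk)\rfloor$. Modify the procedure so that it returns the empty set whenever it would use more than $Q$ fits or select fewer than $1/\gamma$ variables. It remains valid, and we must bound the probability that its output is nonempty. Let $L_0$ be a large integer. Below, $o(1)$ refers to $L_0\to\infty$ with $n$, $p$ and $Q$ fixed.

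\paragraph{A family of problems.} A problem is specified by a level $L\le L_0$, disjoint sets $\mathcal N,K\subseteq\{1,\dots,p\}$, marks $\chi_j(v)\in\{0,1\}$ for each variable $j$ and each level-$L$ prefix $v$, and an injection $\pi$. The response is
\[
Y=\pi\big((X_i^{L+1})_{i\notin\mathcal N},\,\omega\big),
\]
where $\omega$ is independent and uniform on $\{1,\dots,L_0\}$. All the variables in $\mathcal N$ are null. The map $\pi$ takes values in $\{1,\dots,\Lambda\}$. Here $\Lambda$ depends only on $p$ and $L_0$, and it is at least $L_0$ times the size of the domain for every $L$ and $\mathcal N$.

The learner acts on a dataset as follows. It checks that the $n$ responses are distinct and lie in the range of $\pi$. It takes the row $z$ with the smallest response, and checks that the entries of $z$ are pairwise $L$-compatible strings. If either check fails, all scores are zero. Otherwise it decodes $(\xi_i)_{i\notin\mathcal N}$ from that response and sets $T_j=1$ in two cases:
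\begin{enumerate}
\item[(i)] $j\in K$ and $z_j^L=\xi_j^L$;
\item[(ii)] $j\in\mathcal N$, $\chi_j(z_j^L)=1$, and $z_j$ is $L$-compatible with $\xi_i$ for every $i\notin\mathcal N$.
\end{enumerate}
All other scores are zero.

We draw a problem at random in two ways. In both, $L$ is uniform on $\{1,\dots,L_0\}$ and $\pi$ is a uniformly random injection.
\begin{itemize}
\item \emph{Good problem.} A set $A$ contains each variable independently with probability $\rho$. We take $K=A$, $\mathcal N=A^c$ and all marks zero.
\item \emph{Bad problem.} The set $\mathcal N$ contains each variable independently with probability $\gamma$, and $K$ contains each remaining variable independently with probability $\rho$. The marks are i.i.d.\ Bernoulli$(\rho)$.
\end{itemize}

\paragraph{Good problems are stable.} In a good problem, $Y$ determines $X_j^0$ for each $j\in A$. By Lemma \ref{lem:law}(a), $A$ is exactly the set of nonnulls. Suppose that $|A|\ge k/2$ and that the $n$ values of $\omega$ are distinct; the latter has probability at least $1-n^2/L_0$. Then $T_j(D)=\one\{j\in A\}$, and resampling one column changes at most that column's score. For $t\in(0,1]$, Lemma \ref{lem:law}(a) gives $V(t)\le|A|2^{-p}$, both at $D$ and at $D^{(j)}$. At both datasets $R=V=p$ for $t\le0$, and $R=V=0$ for $t>1$. Hence $S_{q_5}(D)=S_q(D)=A$. For $t\in(0,1]$, the left side of \eqref{eq:close} is at most $2$ and $s+R_D(t)=2|A|\ge k$. So $D$ is $(1,2/k)$-stable.

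\paragraph{A reference run.} Draw independently $\bX$, $L$, the seed of the procedure, a set $A$ as above, and a uniformly random tuple $\bY$ of $n$ distinct elements of $\{1,\dots,\Lambda\}$. Let $Z$ be the row of $\bX$ with the smallest response. Call a query \emph{proper} if its responses are a permutation of $\bY$ and its row $z$ with the smallest response consists of pairwise $L$-compatible strings. Run the procedure on $(\bX,\bY)$, answering proper queries by
\begin{equation}\label{eq:ref}
T_j=\one\{j\in A,\ z_j^L=Z_j^L\}
\end{equation}
and all others by zero. Let $\hS$ be the output, and put $\theta=\PP[\hS\ne\emptyset]$.

In either random problem, condition on the $n$ values of $\omega$ being distinct, which changes probabilities by $o(1)$. The responses are then a uniform tuple of distinct values, independent of $(\bX,L,\mathcal N,K,\chi)$. In the bad problem, define
\[
A=K\cup\{j\in\mathcal N:\chi_j(Z_j^L)=1\}.
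\]
Given $(\bX,\bY,L,\mathcal N)$, this set contains each variable independently with probability $\rho$. Thus both problems contain a copy of the reference run. In the bad problem, given that run, $\mathcal N$ and the marks $\chi_j(v)$ with $v\ne Z_j^L$ are independent and keep their original laws.

We discard two events of probability $o(1)$. The first is that some reference query contains a response that lies in the range of $\pi$ but not in $\bY$. The rest of the range is a uniform subset of density at most $1/L_0$, so this has probability at most $nQ/L_0$.

The second is that some proper reference query has $z_j^L=Z_j^L$ but $z_j^{L+1}\ne Z_j^{L+1}$ for some $j$. Given the data and its seed, the procedure can make at most $Q2^{pQ}$ different queries over all sequences of binary answers, and this list is independent of $L$. Each query and each $j$ single out at most one value of $L$. So the second event has probability at most $pQ2^{pQ}/L_0$.

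Outside the first event, the run on the good problem coincides with the reference run. Its output is therefore nonempty with probability $\theta+o(1)$.

\paragraph{Where the bad run can differ.} Work outside both events. Improper reference queries receive the answer zero in the bad problem too. Consider a proper query with row $z$, and let $\Phi=\{j:z_j^L\ne Z_j^L\}$. If $j\notin\Phi$, then $z_j^{L+1}=Z_j^{L+1}$, so $z_j$ is $L$-compatible with every $Z_i$, $i\ne j$. Rules (i) and (ii) then agree with \eqref{eq:ref}. For $j\in\Phi$, put
\[
B_j=\{j\}\cup\{i\in\Phi\setminus\{j\}:z_j\text{ is not $L$-compatible with }Z_i\}.
\]
The two answers can differ at $j$ only on the event
\[
\mathcal E_j=\{B_j\subseteq\mathcal N,\ \chi_j(z_j^L)=1\}.
\]
For distinct $i,j\in\Phi$, the pairs $(z_i,z_j)$ and $(Z_i,Z_j)$ are $L$-compatible. Lemma \ref{lem:law}(b) then shows that $i\in B_j$ or $j\in B_i$. If $v$ of the indices have $|B_j|=b$, counting their pairs gives $\binom v2\le v(b-1)$. Hence $v\le2b-1$.

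\paragraph{The FDR of the bad problem.} Condition on a reference run with $\hS\ne\emptyset$, so that $|\hS|\ge1/\gamma$. Put $f=|\hS\cap\mathcal N|/|\hS|$, which has conditional mean $\gamma$. For $j\in\Phi$ with $|B_j|=b$, treating the members of $\hS$ inside and outside $B_j$ separately gives
\[
\E[f\one_{\mathcal E_j}]\le\rho\gamma^b\big(\gamma+b/|\hS|\big)\le\rho\gamma^{b+1}(b+1).
\]
The sum over all $j\in\Phi$ in one query is at most
\[
\rho\gamma^2\sum_{b\ge1}(2b-1)(b+1)2^{1-b}=26\rho\gamma^2.
\]
If none of the events $\mathcal E_j$ occurs in any of the at most $Q$ reference queries, and neither discarded event occurs, then the bad run also returns $\hS$, and its FDP is at least $f$. Averaging the validity guarantee over bad problems gives
\[
q\ge(\gamma-26\rho\gamma^2Q)\,\theta-o(1)\ge2q\theta-o(1).
\]
Thus $\theta\le1/2+o(1)$.

Finally, Chebyshev's inequality shows that $k/2\le|A|\le3k/2$ with probability at least $1-4/k\ge4/5$. Among the good problems with this property, there is therefore one on which the output is nonempty with probability at most $5/8+o(1)$. For $L_0$ large enough, this problem has all three properties in the theorem. \qed

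\end{document}
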